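\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Convex domains as complete $K$-spectral sets:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Badea, Crouzeix and Delyon estimated the complete spectral constant of a convex
domain that contains the numerical range of an operator. We give a short proof
of their estimates, with smaller constants. For bounded domains it is the
Crouzeix--Palencia argument with its boundary analysis removed.
\end{abstract}

\section{Introduction}

\subsection{Prologue}
All operators in this note are bounded and act on complex Hilbert spaces. The
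numerical range of an operator $A$ on $H$ is
\[
W(A)=\{\langle Ax,x\rangle\,;\ x\in H,\ \|x\|=1\},
\]
and its closure contains the spectrum. A \emph{convex domain} is a nonempty open
convex set $\Omega\subsetneq\C$. If $\overline{W(A)}\subset\Omega$ and $F$ is
holomorphic in $\Omega$, with values in the $p\times q$ matrices, the
Riesz--Dunford calculus defines an operator from $H^q$ to $H^p$ by
\begin{equation}\label{cauchy}
F(A)=\frac1{2\pi i}\int_\Gamma F(\sigma)\otimes(\sigma-A)^{-1}\,d\sigma .
\end{equation}
Here $\Gamma$ is any contour in $\Omega$ winding once around the spectrum. This
calculus is multiplicative, extends the rational one, and is continuous for
locally uniform convergence.

\subsection{The constant $C_{cb}(\Omega)$}
Write $C_{cb}(\Omega)$ for the least constant $C$ such that
\[
\|F(A)\|\le C\,\sup_{z\in\Omega}\|F(z)\|
\]
whenever $\overline{W(A)}\subset\Omega$ and $F$ is a rational matrix function,
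of any size, bounded in $\Omega$. The main theorem of Badea, Crouzeix and Delyon
\cite[Theorem 2.3]{bcd} states that, for a bounded convex domain,
\begin{equation}\label{bcd1}
C_{cb}(\Omega)\le2+\pi+\inf_{\omega\in\Omega}{\rm TV}(\log|\sigma-\omega|),
\end{equation}
where TV is the total variation over $\sigma\in\partial\Omega$. Its companion
\cite[Theorem 3.2]{bcd} concerns a convex domain containing a sector of angle
$2\alpha\in(0,\pi]$:
\begin{equation}\label{bcd2}
C_{cb}(\Omega)\le1+\frac2\pi\int_\alpha^{\pi/2}\frac{\pi-x+\sin x}{\sin x}\,dx .
\end{equation}
Both have since been improved. The known bounds include
\begin{itemize}
\item $C_{cb}(\Omega)\le1+\sqrt2$ for every convex domain, by Crouzeix and
Palencia \cite{cp}, whose last step was shortened by Ransford and Schwenninger
\cite{rs};
\item $C_{cb}(\Omega)\le1-\frac\alpha\pi+
\big(2-\frac{4\alpha}\pi+\frac{\alpha^2}{\pi^2}\big)^{1/2}$ in the setting of
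(\ref{bcd2}), by Crouzeix \cite{cr};
\item the optimal universal bound $C_{cb}(\Omega)\le2$, by OpenAI
\cite{oai1,oai2}, following the scalar case due to Jin \cite{jin} and to Lorist
and Schwenninger \cite{ls};
\item bounds below $2$ for every sector, by Putinar and Tsikalas \cite{pt}.
\end{itemize}

\subsection{Motivation}
Our question is how little is needed to prove (\ref{bcd1}) and (\ref{bcd2}). The
original proofs construct special integral representations, apply von Neumann's
inequality to their kernels, and smooth the domain. The proofs of the complete
bound $2$ use conformal maps and Faber polynomials.

The shortest earlier route we know is that of \cite{cp,rs}. It pairs a function
$F$ bounded by $1$ with the Cauchy transform $G$ of its adjoint, and has three
steps.
\begin{itemize}
\item[(i)] The double layer potential is positive, so $\|F(A)+G(A)^*\|\le2$.
\item[(ii)] If $\Omega$ is smooth, $G$ extends continuously to
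$\overline\Omega$. The jump relation identifies its boundary values, and the
maximum principle gives $\|G\|\le1$.
\item[(iii)] The best constant is applied to the function $FGF$, which yields an
inequality for that constant.
\end{itemize}
Steps (i) and (iii) take a few lines each. The analytic work is in (ii).

\subsection{What this note proves}
Our observation is that (\ref{bcd1}) does not require step (ii). A point
$z\in\Omega$ is itself an operator with numerical range in $\Omega$, so (i)
already gives $\|G(z)\|\le3$. This crude bound is enough, and in Section~2 it
leads to
\[
C_{cb}(\Omega)\le3 .
\]
The boundary values of $G$ never appear. The proof therefore needs no jump
relation, no maximum principle and no smoothing of the domain.

The right side of (\ref{bcd2}) tends to $1$ as $\alpha\to\pi/2$, so there $G$
must be shown to be small. In Section~3 we follow \cite{cr}, but replace its
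construction of a continuous extension of $G$ by a one-sided estimate, obtained
by integrating over the rays issued from $z$. This gives
\[
C_{cb}(\Omega)\le3-4\alpha/\pi ,
\]
which implies (\ref{bcd2}).

These two shortcuts are our contribution; the constants do not improve on those
listed above. The use of the positive kernel goes back to B. and F.~Delyon
\cite{dd}, the pairing of $F$ with $G$ to \cite{cp}, and the device of step
(iii) to \cite{rs}. We prove everything we borrow from these papers.

\section{The case of a bounded domain}

We work on a \emph{polygon}, by which we mean a bounded convex domain with
finitely many straight sides. Its boundary is oriented counterclockwise, with
arclength $s$ and unit outward normal $\nu$, so that $d\sigma=i\nu\,ds$. The
first lemma is step (i); compare \cite[Lemma 2.1]{bcd} and \cite{cp}.

\begin{lemma}\label{pos}
Let $\Omega$ be a polygon, and let $F$ be a matrix function holomorphic near
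$\overline\Omega$, with $\|F\|\le1$ on $\overline\Omega$. Define a holomorphic
function in $\Omega$ by
\begin{equation}\label{G}
G(z)=\frac1{2\pi i}\int_{\partial\Omega}F(\sigma)^*\,\frac{d\sigma}{\sigma-z}.
\end{equation}
Then $\|F(B)+G(B)^*\|\le2$ for every operator $B$ with
$\overline{W(B)}\subset\Omega$.
\end{lemma}

\begin{proof}
Set
\[
\mu=\mu(\sigma,B)=\frac1{2\pi}\big(\nu(\sigma-B)^{-1}
+\bar\nu(\bar\sigma-B^*)^{-1}\big).
\]
By (\ref{cauchy}) and Fubini's theorem,
$G(B)=\frac1{2\pi}\int_{\partial\Omega}F(\sigma)^*\otimes\nu(\sigma-B)^{-1}ds$.
Cauchy's formula on $\partial\Omega$, for $F$ and for the constant $1$, then
gives
\begin{equation}\label{rep}
F(B)+G(B)^*=\int_{\partial\Omega}F(\sigma)\otimes\mu\,ds,
\qquad\int_{\partial\Omega}\mu\,ds=2I .
\end{equation}
We have $\mu\ge0$. Indeed, any vector can be written $u=(\sigma-B)w$, and
\[
\pi\langle\mu u,u\rangle
=\Re\big(\bar\nu\,\langle(\sigma-B)w,w\rangle\big)\ge0
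\]
because $\Re\bar\nu(\sigma-z)>0$ for all $z\in\Omega$, hence for all
$z\in W(B)$. Let $\mu$ act coordinatewise on unit vectors $x\in H^q$ and
$y\in H^p$. Then
\[
|\langle(F(\sigma)\otimes\mu)x,y\rangle|
=|\langle(F(\sigma)\otimes I)\mu^{1/2}x,\mu^{1/2}y\rangle|
\le\tfrac12\langle\mu x,x\rangle+\tfrac12\langle\mu y,y\rangle,
\]
and the right side has integral $2$.
\end{proof}

\begin{theorem}\label{main}
Every convex domain satisfies $C_{cb}(\Omega)\le3$. In particular,
{\rm(\ref{bcd1})} holds for every bounded convex domain.
\end{theorem}

\begin{proof}
a) Fix $A$ with $\overline{W(A)}\subset\Omega$. Cover $\overline{W(A)}$ by
finitely many open squares contained in $\Omega$. It suffices to prove the
estimate with their convex hull in place of $\Omega$. After a translation, we
may thus assume that $\Omega$ is a polygon containing $0$. Set
\begin{equation}\label{K}
K=\sup\{\|F(A)\|\,;\ F\text{ holomorphic and }\|F\|\le1\text{ in }\Omega\},
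\end{equation}
where matrix functions of all sizes are allowed. By (\ref{cauchy}) with a fixed
contour, $K$ is finite. Replacing $F(z)$ by $F(tz)$ and letting $t\uparrow1$, we
see that the functions of Lemma~\ref{pos} give the same supremum.

\smallskip
b) Let $F$ and $G$ be as in that lemma. Apply it first to multiplication by
$z\in\Omega$ on the Hilbert space $\C$. This gives $\|F(z)+G(z)^*\|\le2$, so
$\|G\|\le3$ in $\Omega$, and therefore $\|(FGF)(A)\|\le3K$.

Now apply it to $A$. With $T=F(A)$ and $S=T+G(A)^*$, we have $\|S\|\le2$ and
\begin{equation}\label{cube}
TT^*T=TS^*T-(FGF)(A).
\end{equation}
The left side has norm $\|(T^*T)^3\|^{1/2}=\|T\|^3$. Hence
$\|T\|^3\le2K^2+3K$. Taking the supremum over $F$ yields $K(K+1)(K-3)\le0$, so
$K\le3$.
\end{proof}

\noindent{\bf Remark 2.1.} The right side of (\ref{bcd1}) is always at least
$2+\pi$, and it tends to infinity along ellipses of increasing flatness.
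Theorem~\ref{main} is thus strictly stronger for every domain.

\section{Unbounded domains containing a sector}

Fix $0<\alpha\le\pi/2$ and put
\[
\Sigma=\{re^{i\theta}\,;\ r\ge0,\ |\theta|\le\alpha\},
\qquad\delta=1-2\alpha/\pi .
\]
Polygons are now replaced by the domains $Q+\Sigma$, with $Q$ a polygon. The
boundary of such a domain consists of finitely many segments and two half-lines
of directions $e^{\pm i\alpha}$. We orient it with the domain on its left.

\begin{lemma}\label{ray}
Let $\Omega=Q+\Sigma$. Let $F$ be a matrix function holomorphic near
$\overline\Omega$, with $\|F\|\le1$ on $\overline\Omega$ and $F(z)=O(1/|z|)$ as
$z\to\infty$ in $\overline\Omega$. Define $G$ by {\rm(\ref{G})}. Then
\[
\|F(B)+G(B)^*\|\le1+\delta\quad\text{whenever }\overline{W(B)}\subset\Omega,
\]
and $\|FGF\|\le\delta$ in $\Omega$.
\end{lemma}

\begin{proof}
a) The integrand in (\ref{G}) is $O(|\sigma|^{-2})$, locally uniformly in $z$,
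so $G$ is holomorphic. Write Cauchy's formula at $B$, for $F$ and for $1$, on
the boundary of $\Omega\cap\{|z|<R\}$, and let $R\to\infty$. The angle of the
circular arc tends to $2\alpha$, and on this arc
$\nu(\sigma-B)^{-1}=R^{-1}I+O(R^{-2})$. Its contribution therefore tends to $0$
for $F$ and to $\frac\alpha\pi I$ for $1$. So the first identity in (\ref{rep})
is unchanged, and the second becomes
$\int_{\partial\Omega}\mu\,ds=(1+\delta)I$. The rest of the proof of
Lemma~\ref{pos} gives the first assertion.

\smallskip
b) Let $z\in\Omega$. For $\alpha<\theta<2\pi-\alpha$, the ray from $z$ in the
direction $e^{i\theta}$ meets $\partial\Omega$ at a single point
$\sigma_z(\theta)$. The other rays stay in $\Omega$. Since
$\pi\mu(\sigma,z)\,ds=\Im\frac{d\sigma}{\sigma-z}=d\theta$, the first identity
in (\ref{rep}) reads
\[
G(z)^*=\frac1\pi\int_\alpha^{2\pi-\alpha}F(\sigma_z(\theta))\,d\theta-F(z).
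\]
Fix $\zeta\in\partial\Omega$, and let $\nu_0$ be the outward normal of a side
containing $\zeta$. The set
$J=\{\theta\in[0,2\pi)\,;\ \Re(\bar\nu_0e^{i\theta})>0\}$ has measure $\pi$. For
$\theta\in J$ the ray crosses the line carrying that side, so
$\theta\in(\alpha,2\pi-\alpha)$ and
\[
|\sigma_z(\theta)-z|\le|\zeta-z|/\Re(\bar\nu_0e^{i\theta}).
\]
The remaining angles of $(\alpha,2\pi-\alpha)$ have measure $\pi\delta$, whence
\[
\|G(z)\|\le\delta+\frac1\pi\int_J\|F(\sigma_z(\theta))-F(z)\|\,d\theta .
\]
Thus $G$ is bounded and, by dominated convergence,
$\limsup_{z\to\zeta}\|G(z)\|\le\delta$. It follows that $\|FGF\|$ tends to $0$
at infinity and has upper limit at most $\delta$ at each point of
$\partial\Omega$. The maximum principle gives the second assertion.
\end{proof}

\begin{theorem}\label{unb}
If a convex domain $\Omega$ contains a sector of angle $2\alpha\in(0,\pi]$, then
$C_{cb}(\Omega)\le3-4\alpha/\pi$. In particular, {\rm(\ref{bcd2})} holds.
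\end{theorem}

\begin{proof}
After a rotation, $\Omega$ contains a translate of $\Sigma$. Being open and
convex, it then contains $\Omega+\Sigma$. Given $A$ with
$\overline{W(A)}\subset\Omega$, choose a polygon $Q$ with
$\overline{W(A)}\subset Q\subset\Omega$ and replace $\Omega$ by its subset
$Q+\Sigma$. Translate so that $0\in\Omega$, and choose $b>0$ with $\Re(z+b)>0$
in $\Omega$.

Define $K$ by (\ref{K}), so that $1\le K<\infty$. Replacing $F(z)$ by
\[
\frac{F(tz)}{1+(1-t)(z+b)}
\]
and letting $t\uparrow1$, we may restrict the supremum to the functions of
Lemma~\ref{ray}. That lemma and (\ref{cube}) give
\begin{equation}\label{quad}
K^3\le(1+\delta)K^2+\delta K .
\end{equation}
Hence $K\le1+\delta+\delta/K\le1+2\delta=3-4\alpha/\pi$.

Finally, $\sin x\le\pi-x$ on $[0,\pi]$, so the integrand in (\ref{bcd2}) is at
least $2$. The right side of (\ref{bcd2}) is therefore at least
$3-4\alpha/\pi$.
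\end{proof}

\noindent{\bf Remark 3.1.} Since
$1+2\delta\le(1+\delta)/(1-\delta)=(\pi-\alpha)/\alpha$, Theorem~\ref{unb} also
contains the bound $C_{cb}(\Omega)\le(\pi-\alpha)/\alpha$, obtained in
\cite[Theorem 4.1]{bcd} by solving an integral equation.

\medskip
\noindent{\bf Remark 3.2.} Solving (\ref{quad}) exactly gives the bound of
\cite{cr}. Part b) of the proof of Lemma~\ref{ray} also applies to a polygon,
with $\alpha=0$ and $\delta=1$, and (\ref{quad}) then gives the bound $1+\sqrt2$
of \cite{cp}.

\end{document}
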